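# Minimal resolutions of toric substacks over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Betti groups occur in the minimal resolution of a toric substack of codimension $k\ge 3$ by Bondal–Thomsen line bundles. They are exactly the shifted reduced homology groups of subpolyhedra of $S^{k-1}$, and all of them occur for a point on a smooth projective toric variety. Two sharp thresholds follow. The minimal resolution always comes from a perfect Morse matching if and only if $k\le 3$. It is always defined over $\mathbb Z$ if and only if $k\le 4$. For every prime $p$, there is a smooth projective toric fivefold on which the resolution of a point is larger in characteristic $p$ than in characteristic $0$.

## 1. Introduction

### 1.1. Motivation

Hanlon, Hicks and Lazarev [HHL] resolved the structure sheaf of a toric substack of codimension $k$ by line bundles indexed by the cells of a real $k$-torus. Their complex, revisited in [BH, BCHSY], has integer coefficients but is seldom minimal. Favero and Sapronov [FS] expressed the minimal Betti numbers topologically. Han [Han] then found the minimal differentials over $\mathbb C$, using Moore–Penrose inverses and homological perturbation.

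Han's formula has denominators. He observes that a perfect Morse matching, when one exists, gives a simpler formula, and he exhibits one for $\mathbb P(3,1,1)$. This leaves three questions. When does such a matching exist? When can the denominators be removed by any method? What restrictions does smoothness of the ambient variety place on the answer?

For semigroup rings, Betti numbers can depend on the characteristic [Has], and arbitrary simplicial complexes appear if the size of the semigroup may grow [BrH]. In codimension two, lattice ideals have explicit minimal resolutions over $\mathbb Z$ [PS]. We answer the three questions above in each fixed codimension.

### 1.2. Main results

Let $\mathcal Y\hookrightarrow\mathcal X$ be a toric substack of codimension $k$ in a smooth proper toric stack, and let $S=\mathbb Z[x_1,\dots,x_n]$ be the Cox ring over the integers. The HHL complex is the sheafification of a graded free resolution of an $S$-module $M$; see Section 2. We call
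$$B_{i,a}=\operatorname{Tor}_i^S(M,\mathbb Z)_a$$
the *Betti groups*. They determine the Betti numbers over every field.

**Theorem 1.1.** Let $k\ge3$.

1. For each degree $a$ there is a subpolyhedron $A\subseteq S^{k-1}$ with $B_{i,a}\cong\widetilde H_{i-1}(A;\mathbb Z)$ for all $i$.
2. Every subpolyhedron $A\subseteq S^{k-1}$ occurs in this way with $\mathcal X$ a smooth projective toric variety of dimension $k$ and $\mathcal Y$ the identity point of its torus.

Part (1) is an integral form of the Betti number formula of [FS, Han]. The main new statement is part (2), which says that smoothness imposes no further restriction. Corollary 5.1 lists the resulting groups.

**Theorem 1.2.**

1. If $k\le3$, the Bondal stratification has a perfect Morse matching. The minimal resolution is then defined over $\mathbb Z$, and its differential is a sum of signed monomials over zig-zag paths.
2. If $k\le4$, the minimal resolution is defined over $\mathbb Z$, and the Betti numbers do not depend on the field.
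3. For every $k\ge4$ and $N\ge1$, there is a smooth projective toric $k$-fold on which every Morse matching for the identity point leaves at least $N$ superfluous summands.
4. For every $k\ge5$ and every prime $p$, there is a smooth projective toric $k$-fold on which the Betti numbers of the identity point differ in characteristics $p$ and $0$.

In particular, for $k\ge5$ no finite set of primes suffices for the denominators, in Han's formula or in any other formula for this resolution.

### 1.3. Normal semigroup rings

The positive statements have a purely algebraic form.

**Theorem 1.3.** Let $B$ be a positive affine semigroup of rank $n-k$, generated by $n$ nonzero elements, and let $\overline B$ be its normalization. If $k\le4$, then $\mathbb Z[\overline B]$ has a graded free resolution over $S$ that becomes minimal over every field. If $k\le3$, such a resolution is given by a Morse matching.

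### 1.4. Strategy of the proof

Each degree $a$ corresponds to a polytope of dimension at most $k$ with some closed faces removed. In low dimension, planar duality and Alexander duality control this half-open polytope.

For the converse, we must make a prescribed half-open polytope appear in the Bondal stratification of a smooth fan. The difficulty is that resolving a fan adds rays, whose hyperplanes may cut the polytope apart. We therefore resolve in dimension $k-1$ and then form a $\mathbb P^1$-bundle. The heights of the lifted rays are arbitrary integers. They let us move every unwanted hyperplane off the half-open polytope, while changing the polytope only by a projective transformation.

### 1.5. Scope

The negative results concern the minimal resolution of $M$, which is the resolution studied in [FS, Han]. We make no claim about resolutions of $\mathcal O_{\mathcal Y}$ that come from other modules. We also do not settle the larger problem behind this subject, the existence of tilting bundles on all smooth projective toric varieties.

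### 1.6. Organization of the paper

Section 2 sets up the HHL complex over $\mathbb Z$. Section 3 treats codimension at most four. Section 4 contains the construction, and Section 5 completes the proofs of the main theorems. Section 6 gives explicit examples, including Fano varieties.

## 2. The Hanlon–Hicks–Lazarev complex over the integers

### 2.1. The complex

Let $\Lambda$ be a lattice of rank $k$. Let $v_1,\dots,v_n\in\Lambda$ span $\Lambda_{\mathbb R}$ and satisfy
$$\sum_i c_iv_i=0\qquad\text{for some positive integers }c_i.\tag{2.1}$$
For $\mathcal Y\hookrightarrow\mathcal X$, the lattice $\Lambda$ is $N_{\mathcal X}/N_{\mathcal Y}$ and the $v_i$ are the images of the ray generators. Condition (2.1) holds because $\mathcal X$ is proper.

Define $H:\Lambda^*_{\mathbb R}\to\mathbb R^n$ by $H_i(\xi)=\langle\xi,v_i\rangle$. The hyperplanes $H_i\in\mathbb Z$ divide $\Lambda^*_{\mathbb R}$ into relatively open polytopes, called *cells*. Their images in the torus $\Lambda^*_{\mathbb R}/\Lambda^*$ form the *Bondal stratification*. The *label* of a cell $\sigma$ is
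$$a(\sigma)=\lceil H(\xi)\rceil\in\mathbb Z^n,\qquad \xi\in\sigma .$$
If $\tau$ is a face of $\sigma$, then $a(\tau)\le a(\sigma)$.

Grade $S$ by $\Gamma=\mathbb Z^n/H(\Lambda^*)$. Let $F_j$ be the free $S$-module on the $\Lambda^*$-orbits of $j$-cells, with $[\sigma]$ in degree $a(\sigma)$. After choosing invariant orientations, set
$$d[\sigma]=\sum_{\tau\text{ a facet of }\sigma}\operatorname{sgn}(\sigma,\tau)\,x^{a(\sigma)-a(\tau)}[\tau].$$
The sheafification of $F\otimes\mathbb C$ is the HHL complex, which resolves the pushforward of $\mathcal O_{\mathcal Y}$ [HHL, BH]. A generator of degree $a$ gives the line bundle $\mathcal O(-\sum a_iD_i)$. When $\mathcal Y$ is the identity point of a smooth projective toric variety, $\Gamma$ is the Picard group.

Let $M\subseteq\mathbb Z[\Gamma]$ be the span of the classes of those $u\in\mathbb Z^n$ for which $\{\xi:H(\xi)\le u\}$ is nonempty. It is an $S$-submodule. The next lemma is the argument of Bayer and Sturmfels [BS]; compare [BCHSY].

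**Lemma 2.1.** $F$ is a free resolution of $M$. For every field $\Bbbk$, the complex $F\otimes\Bbbk$ is a free resolution of $M\otimes\Bbbk$.

*Proof.* Fix $u\in\mathbb Z^n$. A basis element $x^b[\sigma]$ of degree $u$ has a unique representative $\sigma$ with $b+a(\sigma)=u$. Thus the degree $u$ part of $F$ is the cellular chain complex of the union of the cells with label at most $u$. This union is the polytope $\{H\le u\}$, which is empty or contractible. $\square$

### 2.2. Half-open polytopes

For $a\in\mathbb Z^n$, the union of the cells with label $a$ is
$$R_a=\{\xi: a_i-1<H_i(\xi)\le a_i\ \text{ for all } i\}.$$
Suppose $R_a\neq\emptyset$. Its closure is the polytope $Q_a=\{a_i-1\le H_i\le a_i\}$. The set $A_a=Q_a\setminus R_a$ is a union of closed proper faces of $Q_a$.

**Lemma 2.2.** If $R_a=\emptyset$, then $B_{*,a}=0$. Otherwise, the degree $a$ part of $F/(x_1,\dots,x_n)F$ is the cellular chain complex of $(Q_a,A_a)$, and
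$$B_{i,a}\cong H_i(Q_a,A_a;\mathbb Z)\cong\widetilde H_{i-1}(A_a;\mathbb Z).$$
Here $\widetilde H_{-1}(\emptyset)=\mathbb Z$.

*Proof.* Both a cell in $Q_a$ and the relative interior of a face of $Q_a$ are specified by which defining inequalities of $Q_a$ are equalities. So the cells in $Q_a$ are the relative interiors of its faces. Setting the variables to zero retains exactly the terms of $d$ with $a(\tau)=a(\sigma)$. This gives the relative chain complex. The last isomorphism holds because $Q_a$ is contractible. $\square$

### 2.3. Integral minimal resolutions

We say that the minimal resolution is *defined over $\mathbb Z$* if $M$ has a finite graded free resolution over $S$ whose matrices have entries in $(x_1,\dots,x_n)$. Since $M$ is free over $\mathbb Z$, such a resolution specializes to the minimal resolution over every field.

We use the homological perturbation lemma in the following form; see [Cr] or [Han, §3.2]. Let $(\iota,\pi,h)$ be a strong deformation retraction of a complex $(C,d_0)$ onto $(C',0)$. Suppose $(d_0+\delta)^2=0$ and $h\delta$ is nilpotent. Then $(C,d_0+\delta)$ is homotopy equivalent to $C'$ with differential $\sum_{j\ge0}\pi\delta(h\delta)^j\iota$.

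**Proposition 2.3.** The following are equivalent.

1. All the groups $B_{i,a}$ are torsion-free.
2. The Betti numbers of $M\otimes\Bbbk$ do not depend on the field $\Bbbk$.
3. The minimal resolution is defined over $\mathbb Z$.

*Proof.* By Lemma 2.1 and the universal coefficient theorem,
$$\beta_{i,a}(\Bbbk)=\dim(B_{i,a}\otimes\Bbbk)+\dim\operatorname{Tor}^{\mathbb Z}_1(B_{i-1,a},\Bbbk).\tag{2.2}$$
Hence (1) and (2) are equivalent. Clearly (3) implies (2).

Assume (1). We follow Han's argument, with an integral homotopy in place of the Moore–Penrose inverse. Write $d=d_0+\delta$, where $d_0$ collects the terms that preserve the label. A bounded complex of finitely generated free abelian groups with free homology is the direct sum of its homology and copies of $\mathbb Z\xrightarrow{1}\mathbb Z$. Apply this to each complex in Lemma 2.2 and extend scalars to $S$. We obtain a strong deformation retraction $(\iota,\pi,h)$ of $(F,d_0)$ onto $\bigoplus_a B_{*,a}\otimes S$.

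By (2.1), the function
$$\rho(\sigma)=\sum_i c_i\,a_i(\sigma)\tag{2.3}$$
is constant on $\Lambda^*$-orbits, so it takes finitely many values. The map $h$ preserves $\rho$ and $\delta$ strictly lowers it. Therefore $h\delta$ is nilpotent. Every term of the perturbed differential contains $\delta$, so its entries lie in $(x_1,\dots,x_n)$. This proves (3). $\square$

## 3. Codimension at most four

**Lemma 3.1.** Let $A$ be a nonempty proper subpolyhedron of $S^{k-1}$. Then $\widetilde H_j(A;\mathbb Z)$ vanishes unless $0\le j\le k-2$, and it is free for $j\in\{0,k-3,k-2\}$.

*Proof.* Alexander duality gives $\widetilde H_j(A)\cong\widetilde H^{k-2-j}(S^{k-1}\setminus A)$. The groups $\widetilde H_0$, $\widetilde H^0$ and $H^1$ of any space are torsion-free. $\square$

*Proof of Theorem 1.2(2).* If $k\le4$, each $A_a$ is a subpolyhedron of $S^3$. It is empty, equal to $S^3$, or covered by Lemma 3.1. In each case its homology is free. Apply Lemma 2.2 and Proposition 2.3. $\square$

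A *Morse matching* is a $\Lambda^*$-invariant set of disjoint pairs $(\tau,\sigma)$ of cells such that:

- $\tau$ is a facet of $\sigma$ with the same label;
- there is no closed path $\tau_0,\sigma_0,\tau_1,\sigma_1,\dots$ in which each $(\tau_j,\sigma_j)$ is a pair and $\tau_{j+1}\ne\tau_j$ is a facet of $\sigma_j$.

Unmatched cells are *critical*. The matching is *perfect* if $R_a$ contains exactly $\operatorname{rank}B_{i,a}$ critical $i$-cells for all $i$ and $a$. The function (2.3) drops whenever a path changes label. So the path condition can be checked separately in each $R_a$, and it also excludes closed paths in the torus.

By algebraic Morse theory [Sk] (see also [BW]), $F$ is homotopy equivalent to a free complex on the orbits of critical cells. Its differential is the sum, over zig-zag paths between critical cells, of the signed products of the monomials along each path. Modulo the variables, this complex computes the groups $B_{i,a}$. For a perfect matching its ranks equal the ranks of these groups, so its differential vanishes modulo the variables. It is then a minimal resolution over $\mathbb Z$.

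*Proof of Theorem 1.2(1).* We construct a perfect matching on $Q\setminus A$, where $Q$ is a polytope of dimension $m\le3$ and $A$ is a subcomplex of $\partial Q$. We do this for one $R_a$ in each orbit and translate. If $A=\partial Q$, there is a single cell and nothing to match. So assume $A\ne\partial Q$. Then $H_m(Q,A)=0$, and $H_0(Q,A)$ is $\mathbb Z$ if $A=\emptyset$ and $0$ otherwise.

If $m=1$, match $Q$ with a vertex outside $A$. This is perfect.

For $m=2,3$ we use the following *vertex step*. Let $G$ be a connected graph of edges of $Q$ that contains all vertices. Take the vertices of $A$ as roots, or a single vertex if $A=\emptyset$. Match every other vertex with an edge of $G$ leading one step closer to the set of roots. These edges are distinct and lie outside $A$. The distance to the roots decreases along paths, so there are no closed paths. The number of critical vertices is the rank of $H_0(Q,A)$.

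If $m=2$, match $Q$ with an edge outside $A$, and apply the vertex step to the remaining edges. The numbers of critical cells are correct in dimensions $0$ and $2$. By the Euler characteristic, the number is also correct in dimension $1$.

If $m=3$, we use a relative form of the tree–cotree construction for surfaces [LLT]. Consider the subgraph of the dual graph of $\partial Q$ formed by the facets and edges that do not lie in $A$. Let $c\ge1$ be its number of components. All edges and facets around a vertex outside $A$ belong to this subgraph. Hence $c$ is also the number of components of $\partial Q\setminus A$, and Alexander duality gives
$$\operatorname{rank}H_2(Q,A)=c-1.$$

Choose a rooted spanning tree in each component. Match every non-root facet with the edge it shares with its parent, and match $Q$ with one root. A path through these pairs moves away from the roots, so it cannot close up. There remain $c-1$ critical facets.

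The edges just used are dual to a forest. A disconnecting set of edges of a plane graph contains the dual of a cycle, so the unused edges form a connected graph on all vertices. Apply the vertex step to this graph. The numbers of critical cells are now correct in dimensions $0$, $2$ and $3$, and hence also in dimension $1$. $\square$

*Proof of Theorem 1.3.* Let $\Lambda^*\subseteq\mathbb Z^n$ be the lattice of relations among the generators of $B$, and let $v_i$ be the coordinate functionals. A positive grading of $B$ gives (2.1). The group $\Gamma$ is the group generated by $B$. The polytope $\{H\le u\}$ is nonempty exactly when the class of $u$ lies in the real cone of $B$. Thus $M=\mathbb Z[\overline B]$. The two proofs above used only (2.1), so they apply. $\square$

## 4. Realizing half-open polytopes on smooth toric varieties

**Theorem 4.1.** Let $Q_0$ be a simple polytope of dimension $k\ge3$ with facets $G_1,\dots,G_r$. Let $J\subseteq\{1,\dots,r\}$ be nonempty. There is a smooth projective toric $k$-fold $X$ and a label $a$ such that, for the identity point of $X$, the pair $(Q_a,A_a)$ is combinatorially equivalent to $(Q_0,\bigcup_{j\in J}G_j)$. One may take $X$ to be a $\mathbb P^1$-bundle.

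*Proof.*

**Step 1: integral inequalities.** Choose a vertex on some $G_j$ with $j\in J$, and move it to the origin. Number the facets so that $G_1,\dots,G_k$ contain it. Choose linear coordinates $(y,t)\in\mathbb R^{k-1}\times\mathbb R$ with $t>0$ on $Q_0\setminus\{0\}$. Then
$$Q_0=\{L_i\ge0\ \ (i\le k),\qquad L_i\le1\ \ (i>k)\}\tag{4.1}$$
for linear forms $L_i(y,t)=\langle y,w_i\rangle+h_it$.

Since $Q_0$ is simple, a small perturbation of the $L_i$ preserves its combinatorial type, including the numbering of its facets. It also preserves positivity of $t$ away from the origin. Multiplying all the $L_i$ by the same positive number only rescales the polytope.

Because $k-1\ge2$, primitive vectors have positive density in large dilates of any open ball in $\mathbb R^{k-1}$. We may therefore assume that $h_i\in\mathbb Z$ and that the $w_i\in\mathbb Z^{k-1}$ are primitive and pairwise non-parallel.

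**Step 2: the base.** Define
$$\varepsilon_i=\begin{cases}+1&\text{if } i\le k,\ i\in J,\ \text{ or }\ i>k,\ i\notin J,\\ -1&\text{otherwise.}\end{cases}$$
Choose a smooth projective fan $\Sigma'$ in $\mathbb R^{k-1}$ having all the $\varepsilon_iw_i$ among its ray generators. For example, star-subdivide the fan of $\mathbb P^{k-1}$ at these vectors and resolve by further star subdivisions [CLS, §11.1]. Let $W$ be the set of the remaining ray generators.

The set
$$\Delta=\{m\in\mathbb R^{k-1}: L_i(m,1)\ge0\ \text{ for } i\le k\}$$
is a compact simplex. For each $w\in W$, choose an integer $h_w$ so large that the form $L_w(y,t)=\langle y,w\rangle+h_wt$ satisfies $L_w(m,1)>0$ on $\Delta$.

**Step 3: a projective transformation.** In the coordinates $m=y/t$ and $s=1/t$, the set $Q_0\setminus\{0\}$ is
$$\{(m,s): m\in\Delta,\ \ s\ge L_i(m,1)\ \text{ for } i>k\}.$$
Any linear form $L$ takes the value $L(m,1)/s$ at the point $(m,s)$.

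Replace $h_i$ by $h_i+b$ for every $i>k$, where $b$ is a large positive integer. Leave all other forms unchanged. Let $Q$ be the polytope now defined by (4.1). The change translates $s$ by $b$. Thus $Q$ is the image of $Q_0$ under the projective transformation
$$(y,t)\longmapsto\frac{(y,t)}{1+bt}.$$
We keep the names $G_i$ for its facets.

On $Q\setminus\{0\}$ we have $m\in\Delta$ and $s>b$. Since $\Delta$ is compact, for large $b$ the following inequalities hold on $Q\setminus\{0\}$:
$$0<t<1,\qquad L_i<1\ \ (i\le k),\qquad L_i>0\ \ (i>k),\qquad 0<L_w<1\ \ (w\in W).\tag{4.2}$$

**Step 4: the variety.** Regard integral linear forms in $(y,t)$ as elements of $N=\mathbb Z^{k-1}\oplus\mathbb Z$. Each ray generator of $\Sigma'$ now has one chosen lift to $N$, namely $\varepsilon_iL_i$ or $L_w$. Let $\Sigma$ be the fan whose maximal cones are generated by the lifts of the generators of a maximal cone of $\Sigma'$, together with one of $\pm t$.

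For any integral choice of lifts, this is the fan of the projectivization of a sum of two line bundles on $X_{\Sigma'}$ [CLS, §7.3]. Hence $X=X_\Sigma$ is smooth and projective.

**Step 5: the label.** Define $a$ to be $1$ on the rays $t$, $L_w$, and $L_i$ with $\varepsilon_i=1$. Define it to be $0$ on the rays $-t$ and $-L_i$ with $\varepsilon_i=-1$. Then $R_a$ is given by
$$0<t<1,\qquad 0<L_w\le1,\qquad 0<L_i\le1\ \ (\varepsilon_i=1),\qquad 0\le L_i<1\ \ (\varepsilon_i=-1).$$
These conditions imply the inequalities (4.1) and exclude the origin. So $R_a\subseteq Q\setminus\{0\}$.

By (4.2), the only conditions that are not automatic on $Q\setminus\{0\}$ are
$$L_i>0\ \ (i\le k,\ \varepsilon_i=1),\qquad L_i<1\ \ (i>k,\ \varepsilon_i=-1).$$
By the definition of $\varepsilon_i$, they remove exactly the facets $G_j$ with $j\in J$. The origin lies on one of these facets. Therefore $R_a=Q\setminus\bigcup_{j\in J}G_j$. $\square$

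To apply the theorem we need a standard fact.

**Lemma 4.2.** Every subpolyhedron $A\subseteq S^{k-1}$ is homeomorphic to an induced subcomplex of the boundary of a simplicial $k$-polytope.

*Proof.* View $S^{k-1}$ as the boundary of a simplex centred at the origin, and $A$ as a finite union of linear simplices in it. Choose a central hyperplane arrangement, containing the coordinate hyperplanes, such that the cone over each of these simplices is a union of its cones. The fan of this arrangement is the normal fan of a zonotope. Radial projection identifies $A$ with a subcomplex of the boundary of the polar polytope.

Now take the barycentric subdivision. The subcomplex becomes induced. The subdivided sphere is the boundary of a simplicial polytope, because stellar subdivisions preserve polytopality [ES]. $\square$

Let $K$ be the boundary complex of a simplicial $k$-polytope, and let $Q_0$ be the dual simple polytope. Partition the vertices of $K$ as $I\sqcup J$, with $J\neq\emptyset$. Write $K_I$ and $K_J$ for the induced subcomplexes. The nerve of the facets $G_j$, $j\in J$, is $K_J$. So for the variety and label of Theorem 4.1, Lemma 2.2 and Alexander duality give
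$$B_{i,a}\cong\widetilde H_{i-1}(K_J;\mathbb Z)\cong\widetilde H^{\,k-1-i}(K_I;\mathbb Z).\tag{4.3}$$
Moreover, the cells of $R_a$ correspond to the simplices of $K_I$, including the empty simplex. The correspondence reverses inclusion, and a $j$-simplex gives a cell of dimension $k-1-j$.

## 5. Classification of the Betti groups

*Proof of Theorem 1.1.* For (1), apply Lemma 2.2. The boundary of $Q_a$ is a sphere of dimension at most $k-1$, so it embeds piecewise linearly in $S^{k-1}$. If $R_a=\emptyset$, take $A$ to be a point.

For (2), if $A=\emptyset$ take $a=0$ on any $X$, since $R_0=\{0\}$ by (2.1). Otherwise Lemma 4.2 gives $K$ and $J$ with $K_J$ homeomorphic to $A$, and (4.3) applies. $\square$

**Corollary 5.1.** Let $k\ge3$. A sequence $(B_0,\dots,B_k)$ of finitely generated abelian groups occurs as $(B_{0,a},\dots,B_{k,a})$ in codimension $k$ if and only if one of the following holds:

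- $B_0=\mathbb Z$ and the other groups vanish;
- $B_k=\mathbb Z$ and the other groups vanish;
- $B_0=B_k=0$, and $B_1$, $B_{k-2}$, $B_{k-1}$ are free.

Each such sequence occurs for a point on a smooth projective toric $k$-fold.

*Proof.* The three cases correspond to $A$ being empty, the whole sphere, or neither. Necessity follows from Theorem 1.1(1) and Lemma 3.1. It remains to realize the third case by a polyhedron in $\mathbb R^{k-1}$.

Take a piecewise linear solid torus in $\mathbb R^3$. On its boundary choose a simple closed curve that winds $q$ times along the core and once around it. Joining the curve radially to the core gives an embedded mapping cylinder of the $q$-fold cover of a circle. Cone off the curve from a point of $\mathbb R^4\setminus\mathbb R^3$. The only nonzero reduced homology group of the resulting polyhedron is $H_1=\mathbb Z/q$.

By suspension we obtain a polyhedron in $\mathbb R^{j+3}$ whose only nonzero reduced homology group is $H_j=\mathbb Z/q$. It lies in $\mathbb R^{k-1}$ when $1\le j\le k-4$. The spheres $S^j$ with $0\le j\le k-2$ also lie in $\mathbb R^{k-1}$.

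Finite wedges of such polyhedra embed in $\mathbb R^{k-1}$ as well. Choose a generic linear functional, and translate each polyhedron so that its lowest point is the highest point of the previous one. These wedges realize all the groups in the third case. Apply Theorem 1.1(2). $\square$

By (2.2), the numbers $\beta_{i,a}$ for $i\in\{0,1,k-1,k\}$ never depend on the field. For $k\ge5$, the Betti numbers in each homological degree $2\le i\le k-2$ can depend on it.

*Proof of Theorem 1.2(4).* For $k\ge5$, Corollary 5.1 allows $B_{2,a}=\mathbb Z/p$ with all other $B_{i,a}$ zero. By (2.2), $\beta_{2,a}=\beta_{3,a}=1$ in characteristic $p$, while both vanish in characteristic $0$. $\square$

*Proof of Theorem 1.2(3).* The dunce hat [Ze] is a contractible two-dimensional polyhedron in $\mathbb R^3$. In any triangulation of it, every edge lies in at least two triangles.

Since $k\ge4$, Lemma 4.2 gives $K$ and $I$ such that $K_I$ is a disjoint union of $N$ dunce hats. Let $J$ be the complementary set of vertices, which is nonempty, and apply Theorem 4.1. By (4.3),
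$$B_{k-3,a}\cong\widetilde H^2(K_I;\mathbb Z)=0.$$
Write $\sigma_T$ for the cell of $R_a$ corresponding to a simplex $T$ of $K_I$. If $T$ is a triangle, then $\sigma_T$ has dimension $k-3$ and has no facet in $R_a$.

Fix a Morse matching and one of the dunce hats. Suppose $\sigma_T$ is matched for every triangle $T$ of this hat. Then each $\sigma_T$ is matched with $\sigma_e$ for some edge $e$ of $T$. This edge lies in another triangle $T'$ of the same hat, and $\sigma_{T'}$ is a facet of $\sigma_e$. The path $\sigma_T,\sigma_e,\sigma_{T'},\dots$ can thus be continued indefinitely. It must contain a closed path, which is a contradiction.

So each hat contributes a critical cell of dimension $k-3$ with label $a$. The Morse complex has at least $N$ generators in a bidegree where the minimal resolution has none. $\square$

## 6. An example

If the dimension is allowed to grow, there are explicit examples that need no resolution of singularities. They can be taken to be Fano.

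Let $K$ be a simplicial complex with vertex set $\{1,\dots,v\}$ and facets $T_1,\dots,T_s$. Assume that $K$ is not the full simplex. Fix integers $d_1,\dots,d_s\ge1$, and put $D=\sum_j d_j$. In the lattice
$$\mathbb Z^v/(1,\dots,1)\ \oplus\ \bigoplus_j\mathbb Z^{d_j},$$
let $e_1,\dots,e_v$ and $f_{j,1},\dots,f_{j,d_j}$ be the standard vectors. Define $f_{j,0}$ by
$$f_{j,0}+\dots+f_{j,d_j}=\sum_{i\in T_j}e_i .$$
Let $X_K$ be the toric variety whose maximal cones omit one $e_i$ and, for each $j$, one $f_{j,l}$. It is a $\mathbb P^{v-1}$-bundle over $\prod_j\mathbb P^{d_j}$. Its primitive relations have degrees $v$ and $d_j+1-|T_j|$, so it is Fano when $d_j\ge|T_j|$ for all $j$.

**Proposition 6.1.** For the identity point of $X_K$ there is a label $a$ with $B_{i,a}\cong\widetilde H_{i-D-1}(K;\mathbb Z)$ for all $i$.

*Proof.* Choose integers $a(e_i)$ and $a(f_{j,l})$ with
$$\sum_i a(e_i)=1,\qquad \sum_l a(f_{j,l})=d_j+\sum_{i\in T_j}a(e_i).$$
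Put $y_i=a(e_i)-\langle\xi,e_i\rangle$ and $q_{j,l}=1-a(f_{j,l})+\langle\xi,f_{j,l}\rangle$. In these coordinates, $R_a$ is defined by
$$0\le y_i<1,\qquad 0<q_{j,l}\le1,\qquad \sum_iy_i=1,\qquad \sum_lq_{j,l}=1-\sum_{i\in T_j}y_i .$$
Every vertex lies in some $T_j$, so the upper bounds follow from the other conditions.

Thus $y$ ranges over the points of the simplex $\Delta^{v-1}$ whose support lies in no $T_j$. For each such $y$, the point $q$ ranges over a product of open simplices of total dimension $D$. Rescaling these simplices gives a homeomorphism
$$R_a\cong(\Delta^{v-1}\setminus|K|)\times\mathbb R^D .$$
The group $H_i(Q_a,A_a)$ is the Borel–Moore homology of $R_a$. It therefore equals $H_{i-D}(\Delta^{v-1},|K|)\cong\widetilde H_{i-D-1}(K)$. $\square$

Take $K$ to be the triangulation of $\mathbb{RP}^2$ with six vertices and ten triangles. With all $d_j=1$, the variety $X_K$ is a $\mathbb P^5$-bundle over $(\mathbb P^1)^{10}$. In characteristic $2$, the line bundle with label $a$ occurs once in each of the homological degrees $12$ and $13$. In every other characteristic it does not occur. With all $d_j=3$ we obtain a smooth toric Fano variety of dimension $35$, with the same behaviour in degrees $32$ and $33$.
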